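# A gauge-free proof of Šešum's stability theorem for Ricci-flat metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šešum proved that a dynamically stable Ricci-flat metric on a closed manifold is linearly stable, and that a linearly stable, integrable one is weakly dynamically stable. We give a short proof that works on the Ricci flow itself. Global existence and exponential convergence follow from one energy inequality for the Ricci tensor. The argument uses no DeTurck flow, slice theorem, Łojasiewicz inequality, compactness argument or iteration over time intervals.

## 1. Introduction

### The theorem

Let $(M^n,g_0)$ be closed, connected and Ricci-flat. Perelman's functionals are
$$\mathcal F(g,f)=\int_M (R_g+|\nabla f|^2)e^{-f}dV_g,\qquad \lambda(g)=\inf\Big\{\mathcal F(g,f):\int_M e^{-f}dV_g=1\Big\},$$
and $\lambda(g_0)=0$. We use the definitions of [Se]. The metric $g_0$ is:

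- *linearly stable* if the second variation $D^2\lambda_{g_0}$ is nonpositive;
- *integrable* if every smooth symmetric 2-tensor $a$ with $D\mathrm{Ric}_{g_0}(a)=0$ is the initial velocity, in the space of smooth metrics, of a path of Ricci-flat metrics through $g_0$;
- *weakly dynamically stable* if the Ricci flow $\partial_tg=-2\mathrm{Ric}(g)$ of every metric in some $C^\infty$-neighbourhood of $g_0$ exists for all $t\ge0$ and converges;
- *dynamically stable* if, in addition, the limit is always $g_0$.

The following statement contains Šešum's main theorem.

**Theorem.**

**(a)** *If the Ricci flow of every metric in some $C^\infty$-neighbourhood of $g_0$ exists for all $t\geq 0$, then $g_0$ is linearly stable. In particular, dynamical stability, weak or not, implies linear stability.*

**(b)** *Let $g_0$ be linearly stable and integrable, and fix an integer $m>\frac n2+2$. There are $\delta,\gamma,C>0$ with the following property. The Ricci flow of any smooth metric $g(0)$ with $\|g(0)-g_0\|_{H^{m+1}}<\delta$ exists for all $t\ge 0$ and satisfies*
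$$\|g(t)-g_0\|_{H^m}\le C\|g(0)-g_0\|_{H^{m+1}}.$$
*It converges to a smooth Ricci-flat metric $g_\infty$, with $\|g(t)-g_\infty\|_{C^k}=O(e^{-\gamma t})$ for every $k$. In particular, $g_0$ is weakly dynamically stable.*

Part (a) is a known, quick consequence of Perelman's monotonicity formula (compare [HM, §3]). The substance is part (b).

### Earlier proofs

Guenther, Isenberg and Knopf [GIK] treated flat metrics and obtained partial results for K3 surfaces by centre manifold theory. Šešum [Se] proved the theorem using the Ricci–DeTurck flow, choosing a new Ricci-flat reference metric on each of a sequence of long time intervals.

Haslhofer [Has] gave a second proof. It uses the Ebin–Palais slice theorem, a third-variation estimate and a Łojasiewicz inequality for $\lambda$, and a transversality estimate. Haslhofer and Müller [HM] proved stability modulo diffeomorphisms for every local maximiser of $\lambda$, using the slice theorem and a Łojasiewicz–Simon inequality. To reach their hypothesis from Šešum's, one needs [Has, Theorem A]. There is also a general convergence principle for manifolds of equilibria of strictly parabolic equations, based on maximal regularity [PSZ].

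The simplest proof I know of is the recent one of Stolarski and Waldron [SW], who also treat ALE spaces. They observe that integrability makes the Ricci–DeTurck tensor *almost orthogonal* to the kernel of the Lichnerowicz Laplacian. In the closed case they deduce a two-interval decay estimate by contradiction, using continuous dependence on initial data, interior parabolic estimates and Arzelà–Ascoli [SW, §2]. Iterating this estimate gives convergence of the gauged flow.

Their general theorem takes integrability to mean that the stationary points form a $C^1$ manifold tangent to the kernel. To obtain Šešum's statement from it, one must also pass from paths of Ricci-flat metrics to such a manifold of gauged metrics, and undo the gauge at the end.

### What is new

We keep the almost-orthogonality idea of [SW] and remove both the gauge and the compactness argument. This rests on two steps that, to my knowledge, are new in this setting.

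1. **Almost-orthogonality for the Ricci tensor itself, directly from the path definition of integrability** (Lemmas 1 and 2). The linearisation $B$ of $-2\mathrm{Ric}$ is not elliptic. However, it satisfies $B^2=LB=BL$, where $L$ is the Lichnerowicz Laplacian, and the Green operator of $L$ is a generalised inverse of $B$. We can therefore work with the whole infinite-dimensional kernel of $B$ and never divide by diffeomorphisms.

2. **One energy inequality closes the argument** (§4). While $g$ is $H^m$-close to $g_0$,
$$\tfrac12\tfrac{d}{dt}\|\mathrm{Ric}\|_{H^{m-1}}^2\le -c\,\|\mathrm{Ric}\|_{H^m}^2 .$$
The right side controls the speed of $g$ in the same norm $H^m$ in which closeness was assumed. So a single integration keeps the flow near $g_0$ and makes it converge.

Some other ingredients are borrowed. The change of variables in Lemma 2 is Kuranishi's [Ku]. The use of analyticity there follows Koiso [Ko] and Adams–Simon [AS]. Integral decay estimates for the traceless Ricci tensor were used by Ye [Ye] under a strict stability hypothesis, where there is no kernel to handle.

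## 2. Notation and standard facts

Operators without a subscript refer to $g_0$. For a metric $g$, a symmetric 2-tensor $h$ and a 1-form $\omega$, define, with all operations taken with respect to $g$,
$$(L_gh)_{ij}=\Delta h_{ij}+2R_{ipjq}h^{pq}-R_i^{\,p}h_{pj}-R_j^{\,p}h_{ip},$$
$$\beta_gh=\operatorname{div}h-\tfrac12\, d\operatorname{tr}h,\qquad (S_g\omega)_{ij}=\nabla_i\omega_j+\nabla_j\omega_i .$$
The first variation of the Ricci tensor [Be, 1.174] and the contracted Bianchi identity read
$$-2\,D\mathrm{Ric}_g=L_g-S_g\beta_g,\qquad \beta_g\mathrm{Ric}(g)=0. \tag{1}$$
Hence the velocity $u=\partial_tg=-2\mathrm{Ric}(g)$ of a Ricci flow satisfies
$$\partial_tu=L_{g(t)}u. \tag{2}$$
The second variation formula of [CHI] gives
$$D^2\lambda_{g_0}(h,h)=\frac1{2\operatorname{Vol}(g_0)}\int_M\langle Lh,h\rangle\,dV\qquad\text{when }\operatorname{div}h=0. \tag{3}$$

**Ricci flow.** Part (b) uses two textbook facts [Ha, Sh, CK].

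- A smooth metric on $M$ has a unique maximal smooth Ricci flow. If its curvature stays bounded, this flow exists for all time.
- If the curvature is bounded on $M\times[0,\infty)$, then each of its covariant derivatives is bounded on $M\times[1,\infty)$ (Shi's estimates).

We invoke the second only to upgrade $H^m$ convergence to $C^\infty$ convergence.

**Sobolev norms.** The operator $L$ is elliptic and self-adjoint. It has an $L^2$-orthonormal basis of smooth eigentensors, $Le_i=\mu_ie_i$, with $|\mu_i|\to\infty$. For $v=\sum v_ie_i$, $w=\sum w_ie_i$ and integers $k\geq0$, put
$$\langle v,w\rangle_k=\sum_i(1+|\mu_i|)^k\,v_iw_i .$$
By the elliptic estimates, $\|\cdot\|_k$ is equivalent to the usual $H^k$ norm.

Let $\Pi$ be the orthogonal projection onto $\ker L$. Let $G$ be the Green operator: $Ge_i=\mu_i^{-1}e_i$ if $\mu_i\ne0$, and $Ge_i=0$ otherwise. Then $G:H^{m-2}\to H^m$ is bounded and $GL=1-\Pi$.

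**Dependence on the metric.** Since $m-2>n/2$, we have $H^m\subset C^2$, and multiplication is continuous on $H^{m-2}$. Let $g=g_0+h$ with $\|h\|_m$ small. Then $g^{-1}$ is a convergent Neumann series in $h$. The tensor $\mathrm{Ric}(g)$ and the coefficients of the second-order operator $L_g$ are polynomials in $h,g^{-1},\nabla h,\nabla^2h$ with fixed smooth coefficients. They are therefore real-analytic functions of $h\in H^m$ with values in $H^{m-2}$.

In particular, $Q(h):=-2\mathrm{Ric}(g_0+h)$ is an analytic map from a ball in $H^m$ to $H^{m-2}$, with $Q(0)=0$. Also, for small $\|h\|_m$,
$$\|(L_{g_0+h}-L)v\|_{m-2}\le C\|h\|_m\|v\|_m . \tag{4}$$

Finally, we use the analytic inverse function theorem [BT, Chapter 4]: an analytic map between Banach spaces whose derivative at a point is invertible has an analytic local inverse there.

## 3. The Ricci tensor is almost orthogonal to $\ker L$

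Put $B=DQ(0)=L-S\beta$ and $N=\{a\in H^m: Ba=0\}$.

**Lemma 1.**

(i) *$\Pi B=0$ and $BGB=B$.*

(ii) *Smooth tensors are dense in $N$.*

(iii) *If $g_0$ is linearly stable, then every $\mu_i\le0$.*

*Proof.* We start from three identities:

- $\beta B=0$, by linearising the Bianchi identity at $g_0$;
- $BS=0$, because $S\omega$ is a Lie derivative of $g_0$ and pullbacks of $g_0$ are Ricci-flat;
- $\beta S=\Delta$, by commuting derivatives and using $\mathrm{Ric}(g_0)=0$.

Since $L=B+S\beta$, they give
$$LB=B^2=BL,\qquad \beta L=\Delta\beta .$$
Thus $B$ preserves each eigenspace of $L$. So it commutes with $\Pi$, with $G$, and with the projection onto any finite sum of eigenspaces. Applying these finite projections to $a\in N$ proves (ii).

If $Lh=0$, then $\Delta\beta h=0$. Hence $\beta h$ is parallel and $Bh=-S\beta h=0$. Therefore $\Pi B=B\Pi=0$, and
$$BGB=GB^2=GLB=(1-\Pi)B=B .$$
This proves (i).

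If $Lh=\mu h$ with $\mu>0$ and $h\neq0$, then $\Delta\beta h=\mu\,\beta h$ and $\Delta\operatorname{tr}h=\mu\operatorname{tr}h$. Since $\Delta\le0$, both $\beta h$ and $\operatorname{tr}h$ vanish, so $\operatorname{div}h=0$. By (3), $D^2\lambda_{g_0}(h,h)>0$. This proves (iii). ∎

**Lemma 2.** *If $g_0$ is integrable, then for all $h$ with $\|h\|_m$ sufficiently small,*
$$\|\Pi Q(h)\|_0\le C\,\|h\|_m\,\|Q(h)\|_{m-2}.$$

*Proof.* Let $P=1-GB$. By Lemma 1(i), $BP=0$, so $P$ maps $H^m$ into $N$. The analytic map
$$\Psi(h)=Ph+GQ(h)$$
satisfies $\Psi(0)=0$ and $D\Psi(0)=P+GB=1$. It therefore has an analytic inverse near $0\in H^m$. Define
$$\phi=\Pi\circ Q\circ\Psi^{-1}.$$
Then $\phi$ is analytic, $\phi(0)=0$, and $D\phi(0)=\Pi B=0$. In particular $\|D\phi(x)\|\le C\|x\|_m$ near $0$.

We claim that $\phi$ vanishes on a neighbourhood of $0$ in $N$. If not, let $p$ be the first nonzero term in the power series of $\phi|_N$. It is a continuous homogeneous polynomial on $N$ of some degree $d$, and
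$$\phi(x)=p(x)+O(\|x\|_m^{d+1})\qquad(x\in N).$$
Let $a\in N$ be smooth. Integrability gives tensors $h_s=sa+o(s)$ in $H^m$ with $Q(h_s)=0$. The points $x_s=\Psi(h_s)=Ph_s$ lie in $N$, and they satisfy $x_s=sa+o(s)$ and $\phi(x_s)=0$. Hence
$$p(a)=\lim_{s\to0}s^{-d}\phi(x_s)=0 .$$
By Lemma 1(ii), $p=0$. This contradiction proves the claim.

For small $h$ we now have $\phi(Ph)=0$, so
$$\Pi Q(h)=\phi(\Psi(h))=\phi\big(Ph+GQ(h)\big)-\phi(Ph).$$
Both arguments of $\phi$ have norm at most $C\|h\|_m$. The mean value inequality gives
$$\|\Pi Q(h)\|_0\le C\|h\|_m\|GQ(h)\|_m\le C\|h\|_m\|Q(h)\|_{m-2}.\qquad ∎$$

## 4. Proof of (b)

Let $g(t)=g_0+h(t)$, $0\le t<T_{\max}$, be the maximal Ricci flow, and let $u=\partial_tg=Q(h)$.

**Step 1: the energy inequality.** By Lemma 1(iii), every $\mu_i\le0$. Define $c>0$ by
$$2c=\min_{\mu_i\neq0}\frac{|\mu_i|}{1+|\mu_i|}.$$
Then
$$\langle Lu,u\rangle_{m-1}=-\sum_i|\mu_i|(1+|\mu_i|)^{m-1}u_i^2\le-2c\big(\|u\|_m^2-\|\Pi u\|_0^2\big).$$
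Also $\langle v,u\rangle_{m-1}\le\|v\|_{m-2}\|u\|_m$, by Cauchy–Schwarz.

Suppose that $\|h(t)\|_m\le\varepsilon$, with $\varepsilon$ small. By (2), (4) and Lemma 2,
$$\begin{aligned}
\tfrac12\tfrac d{dt}\|u\|_{m-1}^2&=\langle Lu,u\rangle_{m-1}+\langle (L_g-L)u,u\rangle_{m-1}\\
&\le-2c\|u\|_m^2+2c\|\Pi u\|_0^2+\|(L_g-L)u\|_{m-2}\|u\|_m\\
&\le(-2c+C\varepsilon^2+C\varepsilon)\,\|u\|_m^2 ,
\end{aligned}$$
where $C$ depends only on $g_0$ and $m$. Fix $\varepsilon$ so small that $C\varepsilon^2+C\varepsilon\le c$, and that $\|h\|_m\le\varepsilon$ implies $\frac12g_0\le g_0+h\le2g_0$. Since $\|u\|_{m-1}\le\|u\|_m$, we obtain
$$\frac d{dt}\Big(e^{ct}\|u\|_{m-1}^2\Big)\le-c\,e^{ct}\|u\|_m^2\qquad\text{whenever }\|h(t)\|_m\le\varepsilon. \tag{5}$$

**Step 2: global existence and convergence.** Take $\delta<\varepsilon$. Let $T\in(0,T_{\max}]$ be maximal such that $\|h\|_m\le\varepsilon$ on $[0,T)$. Integrating (5) gives
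$$\int_0^Te^{c\tau}\|u\|_m^2\,d\tau\le c^{-1}\|u(0)\|_{m-1}^2 .$$
By Cauchy–Schwarz, for $0\le s\le t<T$,
$$\|g(t)-g(s)\|_m\le\int_s^t\|u\|_m\,d\tau\le c^{-1}e^{-cs/2}\,\|u(0)\|_{m-1}. \tag{6}$$

The map $Q$ is also analytic near $0$ from $H^{m+1}$ to $H^{m-1}$. So $\|u(0)\|_{m-1}\le C\|h(0)\|_{m+1}$ if $\delta$ is small. Taking $s=0$ in (6) and shrinking $\delta$, we get
$$\|h(t)\|_m\le C\|h(0)\|_{m+1}\le\varepsilon/2\qquad\text{on }[0,T).$$
By continuity, $T=T_{\max}$. Since $H^m\subset C^2$, the curvature stays bounded, so $T_{\max}=\infty$.

By (6), $g(t)$ converges exponentially in $H^m$, hence in $C^2$, to a metric $g_\infty$. By (5), $\|u(t)\|_{m-1}\le e^{-ct/2}\|u(0)\|_{m-1}$. Therefore $\mathrm{Ric}(g_\infty)=0$.

**Step 3: higher derivatives.** This step is standard (compare [Ha, §§14, 17]). Here constants may depend on $g(0)$.

Let $\hat\nabla$ be the Levi-Civita connection of $g(t)$. Taylor's formula along geodesics gives Landau's inequality
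$$\sup|\hat\nabla A|^2\le4n\,\sup|A|\,\sup|\hat\nabla^2A|$$
for every tensor field $A$. The norms here are those of $g(t)$, which are uniformly equivalent to those of $g_0$. By Step 2, $\sup|u|$ decays exponentially. By Shi's estimates, every $\sup|\hat\nabla^ju|$ is bounded. Taking $A=u,\hat\nabla u,\dots$ in turn shows that every $\sup|\hat\nabla^ju|$ decays exponentially.

The difference $\hat\nabla-\nabla$ is a linear combination of contractions of $g^{-1}\otimes\nabla g$. Hence $\nabla^ku$ is a linear combination of contractions of copies of $g^{-1}$ with tensors
$$\hat\nabla^ju\otimes\nabla^{i_1}g\otimes\dots\otimes\nabla^{i_r}g,\qquad j+i_1+\dots+i_r=k .$$
If $k\ge1$ and $g(t)$ is bounded in $C^{k-1}$, it follows that
$$|\partial_t\nabla^kg|=|\nabla^ku|\le C_ke^{-c_kt}\big(1+|\nabla^kg|\big)$$
for some $c_k>0$. By Gronwall's inequality, $g(t)$ is then bounded in $C^k$. By induction it is bounded in every $C^k$.

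Finally, Cauchy–Schwarz and (6) give, for $s\le t$ and every $k$,
$$\|g(t)-g(s)\|_k^2\le\|g(t)-g(s)\|_0\,\|g(t)-g(s)\|_{2k}\le C_ke^{-cs/2}.$$
By Sobolev embedding, $g_\infty$ is smooth and (b) holds with $\gamma=c/4$. ∎

## 5. Proof of (a)

Let $g(t)$ be a Ricci flow on $[0,T]$. Solve the conjugate heat equation $\partial_tw=-\Delta_gw+R_gw$ backwards from $w(T)=1/\operatorname{Vol}(g(T))$. The solution is positive and has total mass $1$; write $w=e^{-f}$. Integration by parts gives $\mathcal F(g,f)=\int(R_g+\Delta_g f)e^{-f}dV_g$. Perelman's monotonicity formula [Pe, §1] and Cauchy–Schwarz give
$$\frac{d\mathcal F}{dt}=2\int|\mathrm{Ric}(g)+\nabla_g^2f|^2e^{-f}dV_g\ge\frac2n\int(R_g+\Delta_g f)^2e^{-f}dV_g\ge\frac2n\mathcal F^2 .$$
If $\mathcal F(0)>0$, this inequality forces blow-up by time $n/(2\mathcal F(0))$. So in every case
$$\lambda(g(0))\le\mathcal F(0)\le \frac n{2T}.$$

A metric whose flow exists for all time therefore has $\lambda\le0=\lambda(g_0)$. Under the hypothesis of (a), for every smooth $h$ the function $s\mapsto\lambda(g_0+sh)$ has a local maximum at $s=0$. Thus $D^2\lambda_{g_0}(h,h)\le0$. ∎

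## 6. Remarks

1. Linear stability is often defined by the condition $L\le0$. The proof covers that definition too: part (a) yields $L\le0$ by Lemma 1(iii), and part (b) uses linear stability only through $L\le0$.

2. The $H^{m+1}$-ball in (b) contains a $C^{m+1}$-neighbourhood of $g_0$, which is all that Šešum's statement requires. Some later papers use $C^{2,\alpha}$-neighbourhoods. Global existence and convergence are unaffected by a time shift or a fixed diffeomorphism. They therefore hold for any flow that is, at some time, isometric to a metric in our ball. By the usual short-time smoothing of the Ricci–DeTurck flow, as used in [HM, §3], this includes all smooth initial metrics that are $C^{2,\alpha}$-close to $g_0$. The Theorem does not depend on this remark.
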